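\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bsigma}{\bm{\sigma}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{Optimality of maximal qubit tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In maximal qubit tomography every copy of the state is measured with the uniform positive operator valued measure (POVM) on the Bloch sphere. We show that with a suitable nonlinear estimator this protocol is asymptotically minimax among all protocols whose single-copy measurements are fixed in advance, both for infidelity and for relative entropy. Its worst case risk from $N$ copies is $(\kappa+o(1))/\sqrt{N\ln N}$, where $\kappa$ is the value of a one dimensional Gaussian problem, and no other fixed POVM attains this. With $K$ outcomes the optimum is $(\kappa+o(1))/\sqrt{N\ln\min(N,K^2)}$.

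For rank two states in dimension $d$ we show that the number of nonadaptively measured copies needed for infidelity $\delta$ is of order $d/(\delta^2\ln(1/\delta))$. The logarithm in the known lower bounds therefore cannot be removed.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines how accurately a qubit can be estimated from single-copy measurements chosen in advance, and which measurement achieves that accuracy. The starting point is the \emph{maximal qubit tomography} of Tasn\'adi \cite{Tas}, which uses the rotation equivariant POVM supported by all pure states. For a linear estimator he found the same variance as in the four-outcome ``minimal'' protocol \cite{REK}, so the continuous measurement appeared to offer no gain. We show that with a different estimator it beats every fixed discrete protocol by an unbounded factor in worst case infidelity.

States are written as $\rho(\br)=\frac12(I+\br\cdot\bsigma)$ with $r=|\br|\le1$, and $\omega$ is the normalized area measure on the Bloch sphere $S$. The maximal POVM is $dQ(\bs)=2\rho(\bs)\,d\omega(\bs)$. The error of an estimate $\rho'$ of the true state $\rho_0=\rho(\br_0)$ is measured by a loss $\Delta$, which is either the infidelity $1-F$ or the relative entropy $D$:
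\begin{equation}
F=\big(\Tr|\sqrt{\rho_0}\sqrt{\rho'}|\big)^2,\qquad D=\Tr\rho_0(\ln\rho_0-\ln\rho').
\end{equation}
Expectation values are denoted by $\langle\cdot\rangle$, and $\langle\Delta\rangle$ is called the \emph{risk}.

A \emph{protocol} is a deterministic list of $N$ POVMs, one for each copy. A random choice of setting, made independently for each copy, counts as part of the POVM. The protocol \emph{has $K$ outcomes} if its distinct POVMs have at most $K$ outcomes altogether, and $K=\infty$ means no restriction. An \emph{estimator} maps the data, possibly at random, to a density matrix. The minimax risk is
\begin{equation}
R(N,K)=\inf_{\text{protocol, estimator}}\ \sup_{\rho_0}\,\langle\Delta(\rho_0,\rho')\rangle .
\end{equation}

Our main result is that, as $\min(N,K)\to\infty$,
\begin{equation}\label{e:main}
\boxed{\;R(N,K)=\frac{\kappa+o(1)}{\sqrt{N\ln\min(N,K^2)}}\;}
\end{equation}
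where the constant $\kappa\in(0,\infty)$ depends only on the loss and is defined in~\eqref{e:kappa}. For $K=\infty$ the optimum is attained by the maximal POVM. Among POVMs that are applied to every copy and do not depend on $N$, it is the only one that does so, up to relabelling and splitting of outcomes.

The logarithmic gain persists in higher dimensions. Let $R_2(N,d)$ be the minimax infidelity, with $K=\infty$, when $\rho_0$ ranges over the states of rank at most two on $\C^d$. There are absolute constants $c,C>0$ such that for all $d\ge3$ and $N\ge2d$
\begin{equation}\label{e:rank2}
c\sqrt{\frac{d}{N\ln(N/d)}}\le R_2(N,d)\le C\sqrt{\frac{d}{N\ln(N/d)}} .
\end{equation}

Section~\ref{s:known} collects known results. Formula~\eqref{e:main} and the uniqueness statement are proved in section~\ref{s:qubit}. On the way we obtain an exactly unbiased estimator whose variance at pure states is asymptotically at most half of that in \cite{Tas}. Section~\ref{s:rank2} proves~\eqref{e:rank2}, and the last section compares the protocols. The letters $c$ and $C$ denote positive constants which may change from line to line.

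\section{Known estimators and bounds}\label{s:known}

\subsection{Rank one measurements and linear estimators}\label{ss:lin}

Every qubit POVM can be written as $dQ=(I+\bb\cdot\bsigma)\,d\nu$, where $\nu=\frac12\Tr Q$ and $\bb$ is a function of the outcome with $b=|\bb|\le1$. With a fixed unit vector $\bz$, the identity
\begin{equation}\label{e:refine}
I+\bb\cdot\bsigma=2b\,\rho(\bb/b)+(1-b)\rho(\bz)+(1-b)\rho(-\bz)
\end{equation}
refines $Q$ to a rank one POVM. Refining cannot increase the optimal risk. Each refined outcome carries a direction $\bs\in S$, its likelihood is proportional to $1+\br_0\cdot\bs$, and $\bs$ has the distribution
\begin{equation}\label{e:law}
(1+\br_0\cdot\bs)\,d\mu(\bs),\qquad \int\bs\,d\mu=0,
\end{equation}
for a probability measure $\mu$. If $\mu=\omega$, there are no atoms at $\pm\bz$, so $b=1$ almost everywhere. Then $Q$ is the maximal POVM up to relabelling and splitting of outcomes.

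For $\mu=\omega$ the estimator of \cite{Tas} is $\br'=\frac3N\sum_k\bs_k$. It is unbiased, with Hilbert--Schmidt variance
\begin{equation}\label{e:Vlin}
\tfrac12\big\langle|\br'-\br_0|^2\big\rangle=\frac{9-r_0^2}{2N}.
\end{equation}
There are other unbiased linear estimators, each adapted to a reference vector $\ba$ with $|\ba|<1$ \cite{DP,Zhu}. Assuming that the Fisher matrix $J(\ba)$ is invertible, they average the function $\bg_\ba$ over the outcomes:
\begin{equation}\label{e:g}
J(\ba)=\int\frac{\bs\bs^T}{1+\ba\cdot\bs}\,d\mu,\qquad
\bg_\ba(\bs)=\ba+\frac{J(\ba)^{-1}\bs}{1+\ba\cdot\bs}.
\end{equation}
Writing $1+\br_0\cdot\bs=(1+\ba\cdot\bs)+(\br_0-\ba)\cdot\bs$ in~\eqref{e:law} shows that $\langle\bg_\ba\rangle=\br_0$ for all $\br_0$ and $\ba$. The second moment of $\be\cdot(\bg_\ba-\ba)$ is $M_\be(\br_0)$, where
\begin{equation}\label{e:M}
M_\be(\br)=\int\frac{(\be\cdot J(\ba)^{-1}\bs)^2}{1+\ba\cdot\bs}\,
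\frac{1+\br\cdot\bs}{1+\ba\cdot\bs}\,d\mu,\qquad
M_\be(\ba)=\be\cdot J(\ba)^{-1}\be .
\end{equation}
For $\mu=\omega$, integration in polar coordinates gives
\begin{equation}\label{e:CR}
\Tr J(\br)^{-1}=\mathcal V(r)=\frac{r^3}{\artanh r-r}+\frac{4r^3}{r-(1-r^2)\artanh r}.
\end{equation}
This function extends continuously to $[0,1]$, with $\mathcal V(0)=9$ and $\mathcal V(1)=4$. The Cram\'er--Rao bound for the variance at a mixed state is $\mathcal V(r_0)/2N$. Zhu \cite{Zhu} showed that the maximal POVM minimizes the rotation average of the Cram\'er--Rao bound among nonadaptive measurements. He also showed that the corresponding bound for the Bures distance diverges as $r_0\to1$. Asymptotics at a fixed state therefore do not determine the worst case infidelity.

\subsection{Worst case bounds}

Normalize the estimator of \cite{Tas} whenever it leaves the Bloch ball. At a pure state its infidelity is then at least $(1-r')_+/2$, where $x_+=\max(x,0)$ and $r'$ is the length before normalization. Since $\sqrt N(r'-1)$ is asymptotically centered normal with variance $2$, the risk is at least $(1-o(1))/(2\sqrt{\pi N})$.

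The best previous upper bounds for nonadaptive protocols that we know of have the same order. They give worst case infidelity $O(\sqrt{d/N})$ at bounded rank, and follow from trace norm bounds \cite{KRT,GKKT,Zhao}. Adaptive protocols reach infidelity of order $1/N$ for a qubit \cite{Mahler,AG}.

The known lower bounds are smaller by a logarithmic factor. Ferrie and Blume-Kohout \cite{FBK} reduced the problem to estimating the small eigenvalue of a nearly pure state. For relative entropy they obtained lower bounds of order $N^{-1/2}$ for a fixed finite POVM and $(N\ln N)^{-1/2}$ for the uniform one, and they argued from symmetry that the uniform POVM should be best. Haah \emph{et al.}\ \cite{HHJWY} gave the lower bound $\Omega(dk^2/(\delta^2\ln(1/\delta)))$ on the number of independently measured copies needed for infidelity $\delta$ at rank $k$.

Thus the orders of the lower bounds in~\eqref{e:main} for $K=\infty$ and in~\eqref{e:rank2} go back to these papers, and we use their ideas of a nearly pure state and a random eigenbasis. What is new here is the matching upper bounds, the sharp constant, the dependence on $K$, and the uniqueness. A different uniqueness property of the uniform POVM, concerning the Fisher information for a direction at known purity, was proved in \cite{TTK}.

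\subsection{The two loss functions}

For $\theta,x\ge0$ we attach to $1-F$ and to $D$ the scalar losses
\begin{equation}
\ell_F(\theta,x)=(\sqrt\theta-\sqrt x)^2,\qquad
\ell_D(\theta,x)=\theta\ln\frac\theta x-\theta+x ,
\end{equation}
and write $\ell$ for the one belonging to $\Delta$. Both are homogeneous of degree one and lower semicontinuous. Both are convex in $x$, with minimum zero at $x=\theta$, and $\ell(0,x)=x$. From $\ln u\le u-1$ and by differentiation,
\begin{equation}\label{e:ell}
\ell_F\le\ell_D\le\frac{(\theta-x)^2}{x},\qquad
\partial_x\ell\le1,\qquad|\partial_x\ell|\le1+\frac\theta x .
\end{equation}

Let $\br_0=(1-2p)\bn$ and $\br'=(1-2p')\bfm$, with unit vectors $\bn,\bfm$ and smaller eigenvalues $p=\sin^2\alpha$, $p'=\sin^2\alpha'$, where $\alpha,\alpha'\in[0,\pi/4]$. The qubit formula $F=\Tr\rho_0\rho'+2\sqrt{\det\rho_0\det\rho'}$ \cite{Jozsa} and the definition of $D$ give
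\begin{align*}
1-F&=\sin^2(\alpha-\alpha')+\tfrac14r_0r'|\bn-\bfm|^2,\\
D&=\ell_D(p,p')+\ell_D(1-p,1-p')+\tfrac14r_0|\bn-\bfm|^2\ln\frac{1-p'}{p'} .
\end{align*}
Here $(\sin\alpha-\sin\alpha')^2\le\sin^2(\alpha-\alpha')\le2-2\cos(\alpha-\alpha')$, and the last expression equals $\ell_F(p,p')+\ell_F(1-p,1-p')$. For both losses, therefore,
\begin{equation}\label{e:sandwich}
\ell(p,p')\le\Delta\le\ell(p,p')+2(p-p')^2+\tfrac14|\bn-\bfm|^2\Big(1+\ln\frac1{p'}\Big).
\end{equation}
We also use the standard inequalities (see \cite{AE} for the upper bounds on $D$)
\begin{equation}\label{e:crude}
1-F\le-\ln F\le D\le\min\Big\{\frac{|\br'-\br_0|^2}{2p'},\ \ln\frac1{p'}\Big\}.
\end{equation}

\section{Optimal nonadaptive measurement of a qubit}\label{s:qubit}

\subsection{A Gaussian problem}\label{ss:gauss}

Let $Z$ be a standard normal variable with density $\phi$. The constant in~\eqref{e:main} is the minimax risk for a nonnegative normal mean:
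\begin{equation}\label{e:kappa}
\kappa=\inf_{G}\ \sup_{\theta\ge0}\ \big\langle\ell\big(\theta,G(\theta+Z)\big)\big\rangle ,
\end{equation}
where $G:\R\to[0,\infty)$ is measurable. We first bound its two values $\kappa_F$ and $\kappa_D$.

For the prior with equal weights at $0$ and $\theta$, the Bayes risk for $\ell_F$ is
\[
\frac\theta2\int\frac{\phi(x)\phi(x-\theta)}{\phi(x)+\phi(x-\theta)}\,dx
=\frac\theta4e^{-\theta^2/8}\Big\langle\frac1{\cosh(\theta Z/2)}\Big\rangle
\ge\frac{\theta e^{-\theta^2/8}}{4\sqrt{1+\theta^2/4}},
\]
because $\cosh u\le e^{u^2/2}$. At $\theta=3/2$ this exceeds $0.22$.

For $z\ge0$ we have $\ell_F(\theta,\theta+z)+\ell_F(\theta,(\theta-z)_+)\le(4-2\sqrt2)z$. Indeed, the left side is convex on $[0,\theta]$, equality holds at both ends, and beyond $\theta$ its slope is at most one. So $G(x)=x_+$ has risk at most $(4-2\sqrt2)/\sqrt{2\pi}$. For $\ell_D$, the rule $G(x)=\max(x,1)$ has loss at most $Z^2$ if $\theta\ge1$, and at most $1+Z_+$ otherwise. Hence
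\begin{equation}\label{e:kbounds}
0.22<\kappa_F<0.47,\qquad\kappa_F\le\kappa_D<1.4 .
\end{equation}

Next we show that nearly optimal rules may be taken regular. Start from a rule whose maximal risk is close to $\kappa$, and add a small constant $c\in(0,1)$ to it. By~\eqref{e:ell} this costs at most $c$. Then choose a large $A$ and redefine the rule to be $x$ for $x>A$ and $1$ for $x<-A$. By~\eqref{e:ell} this costs at most
\[
\frac1A+\sup_{\theta\ge0}\,(\theta-1)^2\Pr(Z<-A-\theta),
\]
which tends to zero as $A\to\infty$.

The rule is integrable on $[-A,A]$, since its risk at $\theta=0$ is finite. Approximate it in $L^1[-A,A]$ by a continuous function which is at least $c$ and has the end values $1$ and $A$. The risk changes by at most the $L^1$ error times the finite number $\sup_{\theta\ge0,|x|\le A}(1+\theta/c)\phi(x-\theta)$.

So for each $\eta>0$ there is a \emph{continuous} rule $G\ge c>0$, with $G(x)-x_+$ bounded, whose maximal risk is at most $\kappa+\eta$. We fix such a rule. For all $\theta\ge0$ and $z\in\R$ it satisfies
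\begin{equation}\label{e:dom}
\big(G(\theta+z)-\theta\big)^2+\ell\big(\theta,G(\theta+z)\big)\le C(1+z^2).
\end{equation}

Suppose now that $\theta_N\ge0$ is arbitrary, that $Z_N\to Z$ in distribution, and that $\langle Z_N^2\rangle\to1$. Then $Z_N^2$ is uniformly integrable, and by~\eqref{e:dom} so is $\ell(\theta_N,G(\theta_N+Z_N))$. Along a subsequence with $\theta_N\to\theta<\infty$, its mean tends to the risk of $G$ at $\theta$, by continuity. Along a subsequence with $\theta_N\to\infty$ it tends to zero in probability, by~\eqref{e:ell}. In all cases
\begin{equation}\label{e:robust}
\limsup\big\langle\ell\big(\theta_N,G(\theta_N+Z_N)\big)\big\rangle\le\kappa+\eta .
\end{equation}

\subsection{Lower bound I. --- States along one radius}

Consider a sequence of protocols and estimators. Refine the POVMs by~\eqref{e:refine} to measures $\mu_1,\dots,\mu_N$, and let $\bar\mu$ be their average. For a unit vector $\bn$ put $t=(1+\bn\cdot\bs)/2$. Assume that $\bn$, a scale $\eps>0$ and a cutoff $\tau\in(0,1)$ are chosen along the sequence so that
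\begin{equation}\label{e:cond}
\frac\eps\tau\to0,\qquad N\tau\,\bar\mu(t\le\tau)\to0,\qquad
\limsup\ 2N\eps^2\int_{t>\tau}\frac{d\bar\mu}{t}\le1 .
\end{equation}
We bound $R_*=\liminf\eps^{-1}\sup_{\rho_0}\langle\Delta\rangle$ from below by Le Cam's method of limit experiments \cite{vdV}. We may assume $R_*<\infty$ and pass to a subsequence attaining it.

For fixed $\theta\ge0$ take $\br_0=(1-2\theta\eps)\bn$. The $k$th outcome has density $2[t+\theta\eps(1-2t)]$ with respect to $\mu_k$. Let $p'$ be the smaller eigenvalue of the estimate, and put $T=p'/\eps$ and $\xi_k=\eps(1-2t_k)/t_k$. Using~\eqref{e:sandwich} and discarding the data with some $t_k=0$, we get
\begin{equation}\label{e:change}
\eps^{-1}\langle\Delta\rangle_\theta\ge\Big\langle\ell(\theta,T)\prod_k(1+\theta\xi_k)\Big\rangle_0 .
\end{equation}

Let $\tilde\xi_k=\xi_k$ if $t_k>\tau$, and $\tilde\xi_k=0$ otherwise, so that $|\tilde\xi_k|\le\eps/\tau\to0$. At $\theta=0$ the probability that some $t_k\le\tau$ is at most $2N\tau\bar\mu(t\le\tau)\to0$. Since $\int(1-2t)\,d\mu_k=0$, we also have
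\[
\sum_k\big|\langle\tilde\xi_k\rangle_0\big|\le2N\eps\,\bar\mu(t\le\tau)\to0,\qquad
\sum_k\langle\tilde\xi_k^2\rangle_0\le2N\eps^2\int_{t>\tau}\frac{d\bar\mu}t .
\]
Along a subsequence, $\sum_k\langle\tilde\xi_k^2\rangle_0\to v\in[0,1]$. By the Lindeberg theorem, $\sum_k\tilde\xi_k$ converges in distribution to a centered normal variable $W$ of variance $v$. The variance of $\sum_k\tilde\xi_k^2$ is $O(\eps^2/\tau^2)$, so this sum tends to $v$ in probability. Expanding the logarithm gives
\[
\ln\prod_k(1+\theta\xi_k)-\theta\sum_k\tilde\xi_k\to-\frac{\theta^2v}2\quad\text{in probability.}
\]

By~\eqref{e:change} at $\theta=0$, the means $\langle T\rangle_0$ are bounded. Along a further subsequence, which does not depend on $\theta$, the pair $(T,\sum_k\tilde\xi_k)$ therefore converges in distribution to a pair $(T_\infty,W)$ with $T_\infty$ integrable. Lower semicontinuity and~\eqref{e:change} yield
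\[
R_*\ge\big\langle\ell(\theta,T_\infty)\,e^{\theta W-\theta^2v/2}\big\rangle\qquad\text{for every }\theta\ge0.
\]
Add to $W$ an independent centered normal variable of variance $1-v$, and call the sum $X$. It is standard normal, and the exponential above may be replaced by $e^{\theta X-\theta^2/2}$. Let $G_*(X)$ be the conditional mean of $T_\infty$ given $X$. Jensen's inequality gives
\[
R_*\ge\big\langle\ell(\theta,G_*(X))\,e^{\theta X-\theta^2/2}\big\rangle
=\big\langle\ell(\theta,G_*(\theta+Z))\big\rangle .
\]
Taking the supremum over $\theta$, we conclude that~\eqref{e:cond} implies
\begin{equation}\label{e:local}
\liminf\ \eps^{-1}\sup_{\rho_0}\langle\Delta\rangle\ge\kappa .
\end{equation}

\subsection{Lower bound II. --- Choice of the radius}

Take any protocol with $K$ outcomes, so that $\bar\mu$ is supported on at most $K+2$ points when $K<\infty$. Set
\begin{equation}\label{e:L}
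L=\ln\min(N,K^2),\qquad\eps=\frac1{\sqrt{NL}},
\end{equation}
and $\tau=\max\{L^{1/4}\eps,\,1/(KL)\}$. The first condition in~\eqref{e:cond} holds as $L\to\infty$. To satisfy the other two, draw $\bn$ from $\omega$. Then $t$ is uniform on $[0,1]$ for each fixed $\bs$.

If $\tau=L^{1/4}\eps$, the mean of $N\tau\bar\mu(t\le\tau)$ is $N\tau^2=L^{-1/2}$. If $\tau=1/(KL)$, this quantity is nonzero with probability at most $(K+2)\tau\le2/L$. In both cases, for large $L$, it exceeds $L^{-1/4}$ with probability at most $L^{-1/4}$.

The mean of $2N\eps^2\int_{t>\tau}d\bar\mu/t$ is $(2/L)\ln(1/\tau)\le1+2(\ln L)/L$. By Markov's inequality, this quantity exceeds $1+L^{-1/8}$ times its mean with probability at most $1/(1+L^{-1/8})$.

For large $L$ the two probabilities sum to less than one. Some direction $\bn$ thus satisfies~\eqref{e:cond}, and~\eqref{e:local} gives
\begin{equation}\label{e:lower}
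R(N,K)\ge\frac{\kappa-o(1)}{\sqrt{NL}} .
\end{equation}

Now let one POVM, independent of $N$, be applied to every copy. Let $f$ be the density of the absolutely continuous part of its measure $\mu$ with respect to $\omega$, and take any $f_0>\essinf f$. The cap $\{t\le x\}$ has area $x$. By the Lebesgue differentiation theorem for measures, there is an $\bn$ with $\mu(t\le x)\le f_0x$ for all small $x$. Integration by parts then gives
\[
\int_{t>\tau}\frac{d\mu}{t}\le f_0\ln\frac1\tau+O(1).
\]
Hence~\eqref{e:cond} holds with $\eps=(f_0N\ln N)^{-1/2}$ and $\tau=(\ln N)^{1/4}\eps$. For any estimators, therefore,
\begin{equation}\label{e:unique}
\liminf_{N\to\infty}\sqrt{N\ln N}\,\sup_{\rho_0}\langle\Delta\rangle\ge\frac{\kappa}{\sqrt{\essinf f}} .
\end{equation}
Since $\mu$ has total mass one, $\essinf f<1$ unless $\mu=\omega$. \emph{No fixed POVM other than the maximal one can reach the constant $\kappa$.}

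If a protocol uses a fixed finite set of directions, we may instead choose $\bn$ and a constant $\tau$ with $\bar\mu(t\le\tau)=0$, and put $\eps=\sqrt{\tau/(2N)}$. This recovers a lower bound of order $N^{-1/2}$.

\subsection{A reweighted unbiased estimator}

We turn to the upper bound, keeping the notation~\eqref{e:L}. From here to the end of the section, $N$ and $K$ are large, and all $o(1)$ terms are uniform in the true state.

For $K=\infty$ take $\mu=\omega$ and $h=0$. For finite $K$ put $h=\sqrt{32/K}$ and choose a maximal subset of $S$ with mutual Euclidean distances at least $h$. The open caps of Euclidean radius $h/2$ around its points are disjoint and have area $h^2/16$, so it has at most $K/2$ points. Move a uniform random point of $S$ to the nearest point of this set, multiply by a random sign, and let $\mu$ be the resulting distribution. This measure is symmetric and has at most $K$ atoms. It describes a spin measurement along a randomly chosen axis.

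In both cases there is a coupling of $\bs\sim\mu$ and $\tilde\bs\sim\omega$ with $|\bs-\tilde\bs|\le h$. For small $h$ it follows that $\int(\be\cdot\bs)^2d\mu\ge(3^{-1/2}-h)^2|\be|^2\ge|\be|^2/4$, and so
\begin{equation}\label{e:J8}
J(\ba)\ge\tfrac18I\qquad\text{for all }|\ba|<1.
\end{equation}

All copies are measured with this POVM. The estimator is a one-step correction of a preliminary estimate \cite{vdV}. We split the data to keep it unbiased, as is also done for optimized dual frames \cite{Malmi}. With a new choice of the cutoff $\tau$, put
\begin{equation}
N_1=\Big\lceil\frac N{\ln N}\Big\rceil,\qquad N_2=N-N_1,\qquad
\gamma=\frac{\ln^2N}{\sqrt N},\qquad\tau=\frac{\ln^3N}{\sqrt N},
\end{equation}
and define
\begin{equation}\label{e:est}
\br_1=\frac1{N_1}\sum_{k\le N_1}\bg_{\mathbf 0}(\bs_k),\quad
\bfm=\frac{\br_1}{r_1},\quad
\ba=\min(r_1,1-2\tau)\,\bfm,\quad
\br_2=\frac1{N_2}\sum_{k>N_1}\bg_\ba(\bs_k).
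\end{equation}
(If $r_1=0$, any unit vector $\bfm$ will do.) Given the first $N_1$ outcomes, $\br_2$ has mean $\br_0$. It is therefore exactly unbiased.

Call the first $N_1$ outcomes \emph{good} if $|\br_1-\br_0|\le\gamma$. Since $|\bg_{\mathbf 0}|\le8$, Hoeffding's inequality in each coordinate gives
\begin{equation}\label{e:bad}
\Pr(\text{not good})\le6e^{-c\ln^3N}.
\end{equation}
For good outcomes $\br_1-\ba=u\bfm$ with $0\le u\le2\tau+\gamma$. Moreover $1+\ba\cdot\bs\ge2\tau$ always, and $1+\ba\cdot\bs\ge1$ when $\bfm\cdot\bs\ge0$. Consequently
\[
\frac{1+\br_0\cdot\bs}{1+\ba\cdot\bs}\le1+\frac\gamma{2\tau}+2\tau+\gamma=1+o(1),
\]
and~\eqref{e:M} yields
\begin{equation}\label{e:Mbound}
M_\be(\br_0)\le(1+o(1))\,\be\cdot J(\ba)^{-1}\be .
\end{equation}

This already improves~\eqref{e:Vlin}. Take $\mu=\omega$ and sum~\eqref{e:Mbound} over an orthonormal basis. For good outcomes $|\ba-\br_0|\le2\tau+2\gamma$, and $\mathcal V$ is positive and uniformly continuous. The other outcomes contribute $o(1/N)$, by~\eqref{e:bad} and $|\bg_\ba|\le1+4/\tau$. Uniformly on the closed Bloch ball we obtain the Cram\'er--Rao value:
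\begin{equation}\label{e:Vnew}
\langle\br_2\rangle=\br_0,\qquad
\tfrac12\big\langle|\br_2-\br_0|^2\big\rangle\le\frac{\mathcal V(r_0)+o(1)}{2N}.
\end{equation}

For~\eqref{e:main} we need the radial variance when $\ba=(1-2\tau)\bfm$, for finite $K$ as well. We use
\[
\big(\bfm\cdot J(\ba)^{-1}\bfm\big)^{-1}=\min\{\be\cdot J(\ba)\be:\ \be\cdot\bfm=1\}.
\]
If $|\be|^2\ge2L$, then $\be\cdot J(\ba)\be\ge L/4$ by~\eqref{e:J8}. Otherwise put $t=|\bs+\bfm|^2/4$, so that
\[
1+\ba\cdot\bs\le2(t+\tau),\qquad
|\be\cdot\bs|=|1-\be\cdot(\bs+\bfm)|\ge1-2\sqrt{2Lt}.
\]
The coupled variable $\tilde t=|\tilde\bs+\bfm|^2/4$ is uniform on $[0,1]$, and $\sqrt t\le\sqrt{\tilde t}+h/2$. On the event $L\max(\tau,h^2)\le\tilde t\le L^{-2}$ we thus have $t+\tau\le(1+o(1))\tilde t$ and $|\be\cdot\bs|\ge1-o(1)$. Keeping only this event,
\[
\be\cdot J(\ba)\be\ge\frac{1-o(1)}2\ln\frac1{L^3\max(\tau,h^2)}\ge(1-o(1))\frac L4 .
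\]
The last step uses $\ln(1/\tau)=(\frac12-o(1))\ln N$ and, for finite $K$, $\ln(1/h^2)=\ln K-\ln32$. We have shown that
\begin{equation}\label{e:radial}
\bfm\cdot J(\ba)^{-1}\bfm\le\frac{4+o(1)}L .
\end{equation}
The logarithm comes from the rare outcomes nearly opposite to $\bfm$. The same $\ln K$ growth is familiar from the polarization problem for the inverse square potential on the sphere \cite{BHRS}.

\subsection{Minimax qubit tomography}

The final estimate $\br'$ is defined in two cases.

$i)$ If $r_1\le1-2\gamma$, let $\br'$ be the point nearest to $\br_2$ in the ball of radius $1-\gamma$.

$ii)$ If $r_1>1-2\gamma$, then $\ba=(1-2\tau)\bfm$. Let $\hat v=LM_\bfm(\bfm)/4$, which is a function of the data. With the rule $G$ of subsection~\ref{ss:gauss} and an independent standard normal variable $Z'$, put
\begin{equation}\label{e:final}
X=\frac{1-\bfm\cdot\br_2}{2\eps}+\sqrt{(1-\hat v)_+}\,Z',\qquad
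p'=\min\{\eps G(X),\tfrac12\},\qquad\br'=(1-2p')\bfm .
\end{equation}
Both losses are convex in $\rho'$, so averaging $p'$ over $Z'$ gives a deterministic estimator which is at least as good.

In both cases the smaller eigenvalue of the estimate is at least $1/N$ for large $N$. By~\eqref{e:crude} and~\eqref{e:bad}, the outcomes which are not good contribute $o(\eps)$ to the risk. From now on we condition on good first outcomes. To get a uniform bound, it suffices to treat an arbitrary sequence of true states and of such outcomes.

In case $i)$ we have $r_0\le1-\gamma$, so $|\br'-\br_0|\le|\br_2-\br_0|$. By~\eqref{e:crude}, \eqref{e:J8} and~\eqref{e:Mbound},
\[
\langle\Delta\rangle\le\frac{\langle|\br_2-\br_0|^2\rangle}\gamma\le\frac C{\sqrt N\ln^2N}=o(\eps).
\]

In case $ii)$ write $\br_0=(1-2p)\bn$ and $\theta_N=p/\eps$. Here $|\br_0-\bfm|\le3\gamma$ and $|\bn-\bfm|\le2\gamma/r_1\le4\gamma$. Thus $X=\theta_N+Z_N$, with
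\[
Z_N=\frac{r_0|\bn-\bfm|^2}{4\eps}+U+\sqrt{(1-\hat v)_+}\,Z',\qquad
U=-\frac{\bfm\cdot(\br_2-\br_0)}{2\eps}.
\]
The first term is at most $4\gamma^2/\eps\to0$. The variable $U$ is a sum of independent centered terms, each bounded by $C/(\tau\eps N)=C\sqrt L/\ln^3N\to0$. Its variance is
\[
\langle U^2\rangle=\frac N{N_2}\,\frac L4\Big[M_\bfm(\br_0)-\big(\bfm\cdot(\br_0-\ba)\big)^2\Big].
\]
The subtracted term is $O(\tau^2)=o(1/L)$. By~\eqref{e:Mbound} and~\eqref{e:radial}, $LM_\bfm(\br_0)/4\le1+o(1)$. By~\eqref{e:M} and~\eqref{e:radial},
\[
|M_\bfm(\br_0)-M_\bfm(\bfm)|\le\frac{3\gamma}{2\tau}\,\bfm\cdot J(\ba)^{-1}\bfm=o(1/L).
\]
It follows that $\langle U^2\rangle=\hat v+o(1)$ and $\hat v\le1+o(1)$. Hence $\langle Z_N^2\rangle\to1$, and $Z_N\to Z$ in distribution by the Lindeberg theorem.

We can now bound the three terms on the right of~\eqref{e:sandwich}. Since $p\le\frac12$, the truncation in~\eqref{e:final} does not increase the first two. The first has mean at most $(\kappa+\eta+o(1))\eps$, by~\eqref{e:robust}. The second has mean $O(\eps^2)$, by~\eqref{e:dom}. The third is $O(\gamma^2\ln N)=o(\eps)$. Altogether,
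\begin{equation}\label{e:upper}
\sup_{\rho_0}\langle\Delta\rangle\le\frac{\kappa+\eta+o(1)}{\sqrt{NL}} .
\end{equation}
Since $\eta>0$ was arbitrary, \eqref{e:lower} and~\eqref{e:upper} prove~\eqref{e:main}. For $K=\infty$ the measurement used was the maximal POVM, and its uniqueness follows from~\eqref{e:unique}.

\section{Rank two states in higher dimensions}\label{s:rank2}

In this section all constants are absolute and $\zeta=\sqrt{d/N}\le2^{-1/2}$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

\subsection{The uniform measurement}

For the upper bound in~\eqref{e:rank2} we may assume $\zeta\le1/4$, since $1-F\le1$. We use two standard tools. First, if $\rho_0=AA^*$ and $\rho'=A'A'^*$ with matrices of the same size, then $\sqrt F=\|A^*A'\|_1$, and so
\begin{equation}\label{e:Uhl}
1-F\le2(1-\sqrt F)\le\|A-A'\|_2^2 .
\end{equation}

Second, let $H$ be a random Hermitian $d\times d$ matrix with $\langle|u^*Hu|^j\rangle\le j!\,V\lambda^{j-2}$ for all unit vectors $u$ and integers $j\ge2$. Let $\bar H$ be the average of $n=\lfloor N/2\rfloor$ independent copies. Bernstein's inequality \cite[Theorem 2.10]{BLM} gives $|u^*(\bar H-\langle H\rangle)u|\le2\sqrt{Vx/n}+\lambda x/n$ with probability at least $1-2e^{-x}$. The operator norm is at most twice the maximum over a $\frac14$-net of at most $9^{2d}$ unit vectors. A union bound and integration of the tail yield
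\begin{equation}\label{e:Bern}
\big\langle\|\bar H-\langle H\rangle\|^4\big\rangle^{1/4}\le C(\sqrt V\,\zeta+\lambda\zeta^2).
\end{equation}

Measure every copy with the uniform POVM, whose outcome is a unit vector $v$ with density $d\,v^*\rho_0v$ relative to the invariant probability measure. Multiply $v$ by a uniform phase and by the square root of an independent Gamma variable of shape $d+1$ and scale one. The resulting vector $z$ has density $z^*\rho_0z$ with respect to the standard complex Gaussian measure. Averages over that Gaussian measure are written $\langle\cdot\rangle_{\rm G}$. For $B\ge0$ and $|u|\le1$, Wick's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:Wick}
\big\langle z^*Bz\,(zz^*-I)\big\rangle_{\rm G}=B,\qquad
\big\langle z^*Bz\,\big||u^*z|^2-|u|^2\big|^j\big\rangle_{\rm G}\le C^jj!\,\Tr B .
\end{equation}
The second bound also holds with the factors $z^*Bz$ and $\Tr B$ omitted.

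Average $zz^*-I$ over the first $n$ outcomes, and let $\rho_1$ be a state of rank at most two nearest to this average in operator norm. By~\eqref{e:Bern} and~\eqref{e:Wick}, the error $\beta=\|\rho_1-\rho_0\|$ satisfies
\begin{equation}\label{e:beta}
\langle\beta^4\rangle\le C\zeta^4 .
\end{equation}
Let $\psi$ be a top unit eigenvector of $\rho_1$, let $p_1$ be its second eigenvalue, and put $\tau=\sqrt\zeta\le\frac12$. Again there are two cases.

$i)$ If $p_1\ge\tau/2$, the estimate is $\rho_1$. We use a Procrustes argument as in \cite{Tu}. By the polar decomposition we can write $\rho_0=AA^*$ and $\rho_1=A_1A_1^*$ with $d\times2$ matrices such that $A_1^*A\ge0$. Put $E=A-A_1$ and $Y=A+A_1$. Then $\rho_0-\rho_1=\frac12(EY^*+YE^*)$, the matrix $Y^*E$ is Hermitian, and $Y^*Y\ge A_1^*A_1\ge p_1I$. Therefore
\[
4\beta^2\ge\|\rho_0-\rho_1\|_2^2=\tfrac12\Tr\big[(Y^*E)^2\big]+\tfrac12\Tr(E^*E\,Y^*Y)\ge\tfrac12p_1\|E\|_2^2 .
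\]
By~\eqref{e:Uhl}, $1-F\le16\beta^2/\tau$. This case contributes at most $C\zeta^{3/2}$ to the risk.

$ii)$ If $p_1<\tau/2$, put $P=I-\psi\psi^*$, $B=P\rho_0P$ and $q=\Tr B$. We estimate $B$ from the next $n$ outcomes by averaging
\begin{equation}
H=w(y)\,P(zz^*-I)P,\qquad y=|\psi^*z|^2,\qquad w(y)=\frac1{\Lambda(y+\tau)},
\end{equation}
where
\[
\Lambda=\int_0^\infty\frac{e^{-y}\,dy}{y+\tau}\ge\frac1e\ln\frac1\tau .
\]
Let $B'$ be nearest to $\bar H$ in operator norm among the positive semidefinite matrices on the range of $P$ with rank at most two and trace at most one. The estimate is
\[
\rho'=(1-\Tr B')\psi\psi^*+B'.
\]

By~\eqref{e:beta}, the event $\beta>\tau/2$ has probability at most $C\zeta^2$. Condition on first outcomes outside this event. Then $q\le p_1+\beta\le\tau$.

Under the Gaussian measure $\psi^*z$ and $Pz$ are independent, and $\langle w\rangle_{\rm G}=1$. Expand the density $z^*\rho_0z$ as $(1-q)y+z^*Bz$ plus cross terms. The first term does not contribute to $\langle H\rangle$, because $P(zz^*-I)P$ is centered. The cross terms vanish on averaging over the phase of $\psi^*z$. Hence $\langle H\rangle=B$ by~\eqref{e:Wick}.

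Positivity gives $z^*\rho_0z\le2(y+z^*Bz)$. Using~\eqref{e:Wick} and $q\le\tau$,
\[
\langle|u^*Hu|^j\rangle\le C^jj!\,\langle w^j(y+q)\rangle_{\rm G}\le C^jj!\,\frac1\Lambda\Big(\frac1{\Lambda\tau}\Big)^{j-2}.
\]
Since $B$ is one of the competitors for $B'$, and $B'-B$ has rank at most four, \eqref{e:Bern} yields
\begin{equation}\label{e:B}
\langle\|B'-B\|_1\rangle\le8\langle\|\bar H-B\|\rangle\le C\Big(\frac\zeta{\sqrt\Lambda}+\frac{\zeta^{3/2}}\Lambda\Big).
\end{equation}

It remains to convert this into infidelity. The vector $b=P\rho_0\psi=P(\rho_0-\rho_1)\psi$ has length at most $\beta$. We have $\rho_0=xx^*+B_0$, where
\[
x=\sqrt{1-q}\,\psi+\frac b{\sqrt{1-q}},\qquad B_0=B-\frac{bb^*}{1-q},
\]
and $B_0\ge0$ because it is a Schur complement. Apply~\eqref{e:Uhl} to the block matrices $A=[\,x,\sqrt{B_0}\,]$ and $A'=[\sqrt{1-\Tr B'}\,\psi,\sqrt{B'}\,]$. With the Powers--St{\o}rmer inequality $\|\sqrt{B_0}-\sqrt{B'}\|_2^2\le\|B_0-B'\|_1$ \cite{PS}, this gives
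\[
1-F\le|q-\Tr B'|+\frac{|b|^2}{1-q}+\|B_0-B'\|_1\le2\|B'-B\|_1+4\beta^2 .
\]
Adding the contributions and using~\eqref{e:beta} and~\eqref{e:B}, we arrive at
\begin{equation}
\sup_{\rho_0}\langle1-F\rangle\le\frac{C\zeta}{\sqrt{\ln(1/\zeta)}},
\end{equation}
which is the upper bound in~\eqref{e:rank2}.

\subsection{Arbitrary measurements}

The lower bound in~\eqref{e:rank2} corresponds to the rank two case of \cite{HHJWY}. We include a short derivation in our normalization. Let $(\psi,\varphi)$ be a uniformly random orthonormal pair and let $p\le1/4$. Put
\[
\rho_0=(1-p)\psi\psi^*+p\varphi\varphi^*,
\]
and let $\bar\rho$ be its average over $\varphi$ at fixed $\psi$.

Refine each POVM to the form $d\,vv^*\mu(dv)$, with a probability measure $\mu$ on unit vectors. For fixed $v$, the variable $y=(d-1)|v^*\psi|^2$ has density at most one. Given $\psi$, the variance of $v^*\rho_0v$ is at most $p^2/(d-1)^2$, while $v^*\bar\rho v\ge(p+y/2)/(d-1)$. The mean $\chi^2$ divergence between the outcome distributions of $\rho_0$ and $\bar\rho$ is thus at most
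\[
\frac{d\,p^2}{d-1}\Big(\int_0^1\frac{dy}{p+y/2}+2\Big)\le6p^2\ln\frac1p .
\]
Classical relative entropy is bounded by $\chi^2$ and is additive over copies. So the mutual information $\mathcal I$ between $\varphi$ and the data, given $\psi$, is at most $6Np^2\ln(1/p)$.

Take $p=c_0\zeta/\sqrt{\ln(1/\zeta)}$ with $c_0<1$. Since $\ln(1/\zeta)>1/3$, we have $\ln(1/p)\le(2+3\ln(1/c_0))\ln(1/\zeta)$. A small absolute $c_0$ therefore ensures both $p\le1/4$ and $\mathcal I\le(d-2)\ln2$.

Call an estimate successful if $1-F\le p/64$. Suppose that, for fixed $\psi$, the same estimate is successful for $\varphi$ and $\varphi'$. Since $\sqrt{1-F}$ is a metric \cite{GLN}, the two states have infidelity at most $p/16$. Their root fidelity is $1-p+p|\varphi^*\varphi'|$, so $|\varphi^*\varphi'|\ge15/16$. A fixed estimate is therefore successful with probability at most $(31/256)^{d-2}\le8^{-(d-2)}$.

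Fano's inequality now bounds the success probability of any estimator by
\[
\frac{\mathcal I+\ln2}{3(d-2)\ln2}\le\frac23 .
\]
Hence $R_2(N,d)\ge p/192$, which completes the proof of~\eqref{e:rank2}.

\section{Conclusions}

Table~\ref{t:res} compares the qubit protocols. The variances in the first three rows are those given in \cite{Tas}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Protocol}&\textbf{variance (unbiased estimator)}&\textbf{worst case infidelity}\\
\hline\hline
three orthogonal spin measurements&$(9-3r_0^2)/2N$&$\ge c/\sqrt N$\\ \hline
minimal tomography&$(9-r_0^2)/2N$&$\ge c/\sqrt N$\\ \hline
maximal tomography, linear estimator&$(9-r_0^2)/2N$&$\ge(1-o(1))/(2\sqrt{\pi N})$\\ \hline
maximal tomography, reweighted&$\le(\mathcal V(r_0)+o(1))/2N$&$(\kappa_F+o(1))/\sqrt{N\ln N}$\\ \hline
\end{tabular}
\caption{\label{t:res}Accuracy of nonadaptive qubit protocols. In the last row the variance refers to $\br_2$ of~\eqref{e:est}, and the infidelity to the final estimate $\br'$.}
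\end{table}

Three consequences follow.
\begin{itemize}
\item Minimal and maximal tomography have equal variances because of the linear estimator. Reweighting the outcomes of the maximal POVM lowers the variance at pure states from $4/N$ to at most $(2+o(1))/N$, and it improves the order of the worst case infidelity.
\item By~\eqref{e:main}, $N^{1/2-o(1)}$ outcomes are necessary and sufficient to match the continuous measurement. With $K=N^a$ outcomes and $0<a<\frac12$, the minimax risk is larger by the factor $1/\sqrt{2a}$.
\item For qubits, and for rank two states in every dimension, mean infidelity $\delta\to0$ takes $\Theta(d/(\delta^2\ln(1/\delta)))$ nonadaptively measured copies. The logarithms in the lower bounds of \cite{FBK,HHJWY} cannot be removed in these cases.
\end{itemize}

The qubit results are asymptotic. The cutoffs $\gamma$ and $\tau$ were chosen to keep the proof short and would need tuning at practical sample sizes. The constants $\kappa_F$ and $\kappa_D$ are characterized by~\eqref{e:kappa} and bounded in~\eqref{e:kbounds}, but we have no closed form for them. We have not determined whether random settings correlated across copies can change the constant in~\eqref{e:main}.

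\begin{thebibliography}{99}
\bibitem{Tas} T. Tasn\'adi, \emph{Maximal qubit tomography}, arXiv preprint (March 2008).
\bibitem{REK} J. \v{R}eh\'a\v{c}ek, B.-G. Englert, and D. Kaszlikowski, Phys. Rev. A \textbf{70}, 052321 (2004).
\bibitem{DP} G. M. D'Ariano and P. Perinotti, Phys. Rev. Lett. \textbf{98}, 020403 (2007).
\bibitem{Zhu} H. Zhu, Phys. Rev. A \textbf{90}, 012115 (2014), arXiv:1404.3453.
\bibitem{KRT} R. Kueng, H. Rauhut, and U. Terstiege, Appl. Comput. Harmon. Anal. \textbf{42}, 88 (2017).
\bibitem{GKKT} M. Gu\c{t}\u{a}, J. Kahn, R. Kueng, and J. A. Tropp, J. Phys. A \textbf{53}, 204001 (2020).
\bibitem{Zhao} H. Zhao, \emph{Minimax quantum state tomography with periodic Clifford measurements}, arXiv:2610.00210.
\bibitem{Mahler} D. H. Mahler \emph{et al.}, Phys. Rev. Lett. \textbf{111}, 183601 (2013).
\bibitem{AG} A. Acharya and M. Gu\c{t}\u{a}, \emph{Minimax estimation of qubit states with Bures risk}, arXiv:1708.04941.
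\bibitem{FBK} C. Ferrie and R. Blume-Kohout, Phys. Rev. Lett. \textbf{116}, 090407 (2016), arXiv:1503.03100.
\bibitem{HHJWY} J. Haah, A. W. Harrow, Z. Ji, X. Wu, and N. Yu, IEEE Trans. Inf. Theory \textbf{63}, 5628 (2017), arXiv:1508.01797.
\bibitem{TTK} A. Taherpour, A. Taherpour, and T. Khattab, \emph{Global minimax readout of a qubit direction}, arXiv:2608.16840.
\bibitem{Jozsa} R. Jozsa, J. Mod. Opt. \textbf{41}, 2315 (1994).
\bibitem{AE} K. M. R. Audenaert and J. Eisert, J. Math. Phys. \textbf{46}, 102104 (2005).
\bibitem{vdV} A. W. van der Vaart, \emph{Asymptotic Statistics} (Cambridge University Press, 1998).
\bibitem{Malmi} J. Malmi, K. Korhonen, D. Cavalcanti, and G. Garc\'ia-P\'erez, arXiv:2401.18049.
\bibitem{BHRS} S. V. Borodachov, D. P. Hardin, A. Reznikov, and E. B. Saff, Trans. Amer. Math. Soc. \textbf{370}, 6973 (2018).
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities} (Oxford University Press, 2013).
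\bibitem{Tu} S. Tu, R. Boczar, M. Simchowitz, M. Soltanolkotabi, and B. Recht, \emph{Low-rank solutions of linear matrix equations via Procrustes flow}, Proc. ICML (2016).
\bibitem{PS} R. T. Powers and E. St{\o}rmer, Commun. Math. Phys. \textbf{16}, 1 (1970).
\bibitem{GLN} A. Gilchrist, N. K. Langford, and M. A. Nielsen, Phys. Rev. A \textbf{71}, 062310 (2005).
\end{thebibliography}
\end{document}
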